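\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\s}{\mathbf s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\prs}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sg}{sg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Affine Weyl group multiple Dirichlet series]{Affine Weyl group multiple Dirichlet series and the quadratic large sieve}
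\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We continue the quadratic Weyl group multiple Dirichlet series of a simply-laced affine root system, over any number field, to the half-space $\re\delta(\s)>h/2+\kappa$. Here $\delta$ is the minimal imaginary root, $h$ is its height, and $\kappa=1$ in types $\widetilde A_n$ and $\widetilde D_n$, whatever the rank. In types $\widetilde E_6,\widetilde E_7,\widetilde E_8$ we obtain $\kappa=2,\frac52,\frac72$. The general domain known before lies in $\re\delta(\s)>h$, and the conjectured one is $\re\delta(\s)>h/2$. The proof rests on a mean square bound for the twisted series of types $A$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and consider a simply-laced root system $\Phi$ with $r$ simple roots and Weyl group $W$. For finite $\Phi$, Chinta and Gunnells \cite{CG} built from the quadratic residue symbols of $K$ a Dirichlet series $Z(\s)$ in $r$ variables. They proved that it is meromorphic on $\C^r$, has functional equations indexed by $W$, and is singular only on the $W$-translates of the hyperplanes $s_j=1$. In \cite{CG2} they treated all finite root systems and symbols of any order.

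Much less is known when $W$ is infinite. Suppose that $\Phi$ is affine, with minimal imaginary root $\delta=\sum n_i\alpha_i$, and put $h=\sum n_i$. The functional equations preserve $\delta(\s)=\sum n_is_i$. One expects $Z$ to be meromorphic in the interior of the Tits cone, which is the half-space $\re\delta(\s)>h/2$. Over rational function fields this is known in several cases \cite{BD,Wh,DPP}. Over number fields the general result is that of Lee and Zhang \cite{LZ}. They continue the series to the convex hull of the translates of a region of absolute convergence, and so to a subset of $\re\delta(\s)>h$. The distance to the expected boundary therefore grows linearly with the rank. See \cite{PW} for a recent account of the problem.

Here we reduce this distance to an absolute constant. For every $K$, we show that $Z$ is meromorphic in
\[
\re\delta(\s)>h/2+\kappa,
\qquad
\begin{array}{c|ccccc}
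\Phi&\widetilde A_n\ (n\ge2)&\widetilde D_n\ (n\ge4)&\widetilde E_6&\widetilde E_7&\widetilde E_8\\ \hline
h/2&(n+1)/2&n-1&6&9&15\\
\kappa&1&1&2&5/2&7/2
\end{array}
\]
In this half-space it satisfies its functional equations, has polynomial growth, and has at most simple poles, on hyperplanes attached to the positive real roots. The series is defined in Section~\ref{sec:def}, and the result is Theorem~\ref{thm:main}.

To illustrate, take $\Phi=\widetilde A_n$ and $K=\Q$. Then
\[
Z(\s)=\sum\frac{H(m_0,\dots,m_n)}{m_0^{s_0}\cdots m_n^{s_n}},
\]
summed over odd positive integers. When $m_0\cdots m_n$ is squarefree,
\[
H(m_0,\dots,m_n)=\pm\prs{m_0}{m_1}\prs{m_1}{m_2}\cdots\prs{m_n}{m_0},
\]
with a sign that depends on the $m_i$ modulo $8$. Our theorem continues $Z(s,\dots,s)$ to
\[
\re s>\frac12+\frac1{n+1},
\]
with poles only at points $\frac12+\frac1{2j}$, $j\ge1$. The convex hull used in \cite{LZ} does not pass $\re s=1$. Even if one sums over alternate variables and applies the Lindel\"of hypothesis to the resulting $L$-functions term by term, one does not pass $\re s=3/4$.

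We do not reach the expected value $\kappa=0$. For $\widetilde D_4$, the pole that governs the fourth moment of quadratic $L$-functions lies on the boundary of our half-space. Any smaller $\kappa$, with polynomial growth, would give a power saving for a weighted form of that moment. In this case, and for the two shortest cycles, $\kappa=1$ is what known moment bounds lead to directly (cf.\ \cite{DGH}). The point of the theorem is that nothing more is lost as the rank grows.

The proof deletes one vertex and expands $Z$ in twisted series of finite type. Theorem~\ref{thm:ms} bounds the mean square of these series over all twisting parameters, in types $A$ and $D$ of any rank. For twists at the two ends of a diagram of type $A$, or at the end of the long arm in type $D$, it is the Lindel\"of hypothesis on average. We prove it by removing vertices one at a time and applying the quadratic large sieve at each step. The difficulty is that the sieve applies only to squarefree ideals. The other terms are controlled by sharp divisibility properties of the local factors.

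Several ingredients come from earlier work. The combination of an approximate functional equation with the quadratic large sieve is due to Heath-Brown \cite{HB}, whose fourth moment bound is essentially the case $D_2$ of Theorem~\ref{thm:ms}. Blomer \cite{Bl} and Dahl \cite{Da} applied it to the series of type $A_2$. Recursion on the rank appears in \cite{BBF2}, and in type $A$ our estimate has the shape of the Rankin--Selberg bound for $GL_k$. Recurrences for the local coefficients, and expansions of invariant functions in twisted averages, are studied in \cite{CFG,Fr,PW}. Section~\ref{sec:fe} adapts the arguments of \cite{BBF,CG,LZ}.

\section{Preliminaries}\label{sec:pre}

Fix a finite set $S$ of places of $K$ that contains the archimedean and dyadic places and makes the ring of $S$-integers principal. All ideals are integral and prime to $S$. The letter $P$ denotes a prime ideal, and $q=|P|$ is its norm. Let $R$ be the ray class group, modulo squares, whose characters are the Hecke characters of order at most $2$ unramified outside $S$.

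Fisher and Friedberg \cite{FF} attach to each ideal $I$ a quadratic Hecke character $\chi_I=\prs{I}{\cdot}$; see also \cite[\S2]{CG} and \cite[\S2]{GL}. These characters satisfy $\chi_{II'}=\chi_I\chi_{I'}$. Outside $S$, the conductor of $\chi_I$ is the squarefree part $I_0$ of $I$. Its components at $S$ depend only on the class of $I$ in $R$. For coprime ideals,
\[
\prs{I}{I'}\prs{I'}{I}=[I,I'],
\]
where $[\ ,\ ]$ is a bimultiplicative function on $R\times R$. When we enlarge $S$ we keep the same characters, and these properties persist. For a character $\psi$ of $R$,
\begin{equation}\label{eq:LFE}
L^S(\tfrac12+u,\psi\chi_I)=\gamma(u)\,|I_0|^{-u}L^S(\tfrac12-u,\psi\chi_I).
\end{equation}
The factor $\gamma$ depends only on $\psi$ and the class of $I$. It is holomorphic for $\re u<1/2$, with polynomial growth in closed vertical strips there.

\begin{theorem}[{\cite{HB}, \cite[Theorem 1.1]{GL}}]\label{thm:ls}
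Let $\fa$ and $\fb$ run over squarefree ideals of norms at most $A$ and $B$. For any complex sequences $a$ and $b$,
\[
\sum_{\fa,\fb}a_\fa b_\fb\prs{\fa}{\fb}\ll_\eps (AB)^\eps(A+B)^{1/2}\|a\|_2\|b\|_2 .
\]
\end{theorem}

By a \emph{family} $\lambda=(\lambda_P)$ we always mean one with $\lambda_P=0$ for almost all $P$.

\begin{lemma}\label{lem:tensor}
For each $P$ let $C_P(\lambda,\mu)$ be a nonnegative matrix, indexed by two countable sets with base points $0$. Let $\eta>0$. Suppose that $C_P(0,0)=1+O(q^{-1-\eta})$, that the entries with exactly one index $0$ have sum $O(q^{-1/2-\eta})$, and that the other entries have sum $O(q^{-\eta})$. Then the matrix $\prod_PC_P(\lambda_P,\mu_P)$, indexed by families, is bounded on $\ell^2$.
\end{lemma}

\begin{proof}
Split $C_P$ into four blocks according to which indices vanish. Its norm is at most that of the $2\times2$ matrix of block norms, which is $1+O(q^{-1-\eta})$. The product over $P$ converges.
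\end{proof}

\section{A Weyl group action on formal series}\label{sec:local}

Let $\Gamma$ be a simply-laced Dynkin diagram, finite or affine. Let $X$ be a lattice that contains the root lattice $Q$ and to which the pairings $(\cdot,\alpha_i)$ extend integrally. Write $Q^+$ for the set of sums of simple roots, $\hgt$ for the height, and $\nu\le\lambda$ if $\lambda-\nu\in Q^+$. A weight $\xi\in X$ is \emph{even} if every $(\xi,\alpha_i)$ is even.

We consider series $F=\sum F[\nu]e^\nu$ with $F[\nu]\in\Z[v]$, supported on finitely many sets $\lambda-Q^+$. For $c\in\Z[v]$, let $\|c\|$ be the sum of the absolute values of its coefficients, and let $\ord c$ be its order of vanishing at $v=0$. In this section $C$ denotes constants depending only on $\Gamma$.

Call $F$ \emph{invariant} if for all $i$ and $\nu$,
\begin{equation}\label{eq:rec}
F[\nu]=\begin{cases}
F[\sigma_i\nu+\alpha_i],&(\nu,\alpha_i)\text{ odd},\\
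vF[\nu+\alpha_i]+F[\sigma_i\nu]-vF[\sigma_i\nu+\alpha_i],&(\nu,\alpha_i)\text{ even}.
\end{cases}
\end{equation}
If $F^+$ and $F^-$ are the parts of $F$ on which $(\nu,\alpha_i)$ is even and odd, this says that
\begin{equation}\label{eq:inv}
(1-ve^{-\alpha_i})F^+\ \text{ is fixed by }\sigma_i,\qquad F^-=e^{\alpha_i}\sigma_iF^-.
\end{equation}
When $(\nu,\alpha_i)<0$, all weights on the right of \eqref{eq:rec} are higher than $\nu$. Hence every maximal weight of an invariant series is dominant.

With $y=e^{-\alpha_i}$, put
\[
U_ie^\nu=-e^{\sigma_i\nu-\alpha_i}\cdot
\begin{cases}(y-v)/(1-vy),&(\nu,\alpha_i)\text{ even},\\ 1,&(\nu,\alpha_i)\text{ odd}.\end{cases}
\]
Extend $U_i$ to rational functions by the rule $U_i(GF)=\sigma_i(G)U_iF$ for $G$ with even weights. With $v=q^{-1/2}$ and $x_i=ve^{-\alpha_i}$, this is the action of \cite{CG} multiplied by the cocycle $-qx_i^2$. The Coxeter relations hold by \cite[Lemma 3.2]{CG}, since each involves only two vertices $i,j$ and the parities of $(\nu,\alpha_i)$ and $(\nu,\alpha_j)$; see also \cite{CFG,LZ}. For dominant $\lambda$ define
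\[
F_\lambda=\Delta^{-1}\sum_{w\in W}U_we^\lambda,\qquad
\Delta=\prod_{\alpha>0}(1-e^{-2\alpha})^{\operatorname{mult}\alpha}.
\]

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(a)] $F_\lambda$ is invariant and supported on $\lambda-Q^+$. Moreover $F_\lambda[\lambda]=1$ and $\|F_\lambda[\lambda-\beta]\|\le C^{\hgt\beta}$.
\item[(b)] $F_0\equiv1+v\sum_ie^{-\alpha_i}\pmod{v^2}$.
\item[(c)] For $0<v<1$, the series $F_0$ converges absolutely when all $|e^{-\alpha_i}|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a Weyl vector. By induction on the length, $U_we^\lambda=\pm e^{w(\lambda+\rho)-\rho}R_w$, where $R_w$ is a power series in the $e^{-\beta}$ with $\beta>0>w^{-1}\beta$. If $l(\sigma_iw)>l(w)$, then $R_{\sigma_iw}$ is obtained from $\sigma_iR_w$ by multiplying one of its two parts $(\sigma_iR_w)^\pm$ by $(y-v)/(1-vy)$. Thus $R_w$ is dominated coefficientwise by $\prod_\beta2(1-e^{-\beta})^{-1}$. The elements $\lambda+\rho-w(\lambda+\rho)$ of $Q^+$ are distinct and have height at least $l(w)$. This gives (a), apart from the invariance.

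Pairing $w$ with $\sigma_iw$ gives $F_\lambda=(1-y^2)^{-1}(1+U_i)G$, where
\[
G=(1-y^2)\Delta^{-1}\sum_{l(\sigma_iw)>l(w)}U_we^\lambda .
\]
For these $w$ we have $(w(\lambda+\rho),\alpha_i)>0$, and $\alpha_i$ is not among the roots $\beta$ above. So $G$ has finitely many terms on each line $\nu+\Z\alpha_i$. It therefore suffices to verify \eqref{eq:inv} when $G=e^\nu$. If $(\nu,\alpha_i)=2j$, the first expression in \eqref{eq:inv} is
\[
e^\nu(1-vy+vy^{2j+1}-y^{2j+2})/(1-y^2).
\]
If $(\nu,\alpha_i)=2j+1$, then $F^-=e^\nu(1-y^{2j+2})/(1-y^2)$. Both have the required symmetry.

For (b), the Weyl--Kac denominator formula gives $F_0\equiv1\pmod v$. By the formula for $U_i$, every weight in the coefficient of $v$ is congruent to a simple root modulo $2Q$. The difference of the two sides of (b) is invariant modulo $v^2$. If it were nonzero it would contain a dominant weight $\le0$, that is, $0$ or a multiple of $\delta$. No such weight is congruent to a simple root, because $\delta$ has more than one odd coefficient.

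For (c), note that $(y-v)/(1-vy)$ has modulus $1$ on $|y|=1$. Hence the squares of the coefficients of $R_w$ sum to $1$, and $\sum U_w1$ converges in the polydisc. The product $\Delta$ converges and does not vanish there, since the number of roots of a given height is bounded.
\end{proof}

For the rest of this section $\Gamma$ is finite. Let $m_\xi$ be the sum of the $e^{\xi'}$ over $\xi'\in W\xi$. For each dominant $\mu$, choose a decomposition $\mu=\xi+\lambda$ into dominant weights with $\xi$ even, and put $B_\mu=m_\xi F_\lambda$. This is an invariant series. Subtracting leading terms and using Lemma~\ref{lem:F}(a), we find that every invariant $F$ is a finite sum
\begin{equation}\label{eq:basis}
F=\sum c_\mu B_\mu,\qquad c_\mu=\sum_{\text{dominant }\mu'\ge\mu}b_{\mu\mu'}F[\mu'],
\end{equation}
with $b_{\mu\mu'}\in\Z[v]$ and $\|b_{\mu\mu'}\|\le C^{\hgt(\mu'-\mu)}$.

We call $\Gamma$ \emph{classical of size $k$} if it is $A_{k-1}$ or $D_k$, realized in $X=\Z^k$. Thus $\alpha_j=\e_j-\e_{j+1}$ for $j<k$, and $\alpha_k=\e_{k-1}+\e_k$ in type $D$. We allow $D_2$ and $D_3$. For $k=1$ there are no roots. Put $|\nu|=\sum|\nu_j|$ and $\nu(z)=\nu\cdot z$. Dominant weights $\mu\le\lambda$ satisfy $|\mu|\le|\lambda|$.

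Call $z\in\R^k$ \emph{shallow} if $\alpha(z)\ge-1/2$ for all $\alpha>0$.

\begin{lemma}\label{lem:deg}
If $z$ is shallow, then $\ord F_\lambda[\nu]\ge2\nu(z)-2\max_w\lambda(wz)$.
\end{lemma}

\begin{proof}
We use descending induction on $\nu\le\lambda$, for all $z$ at once. If $\nu$ is dominant, the right side is at most $0$. Otherwise choose $i$ with $(\nu,\alpha_i)<0$ and apply \eqref{eq:rec}. If $\alpha_i(z)\ge0$, use the inductive hypothesis at $z$ for each term. If $\alpha_i(z)<0$, use it at $z$ for $vF_\lambda[\nu+\alpha_i]$, where the factor $v$ makes up the loss. For the other terms use it at $\sigma_iz$, which is again shallow.
\end{proof}

Let $k\ge2$, and let $\Gamma'$ be the diagram of the same type on the last $k-1$ coordinates. Let $E=\prod(1-v^2e^{-2\alpha})$, over the positive roots that are not roots of $\Gamma'$. Then $EF_\lambda$ is invariant for $\Gamma'$, so
\begin{equation}\label{eq:branch}
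EF_\lambda=\sum_{n,\mu}c(\lambda;n,\mu)\,e^{n\e_1}F'_\mu,
\end{equation}
where $\mu=(\mu_2,\dots,\mu_k)$ runs over the dominant weights of $\Gamma'$.

\begin{prp}\label{prp:branch}
Suppose $c=c(\lambda;n,\mu)\ne0$, and put $N=|\lambda|-n$.
\begin{enumerate}
\item[(a)] We have $n\le\lambda_1$, $|\mu|\le N$, $|\mu|\equiv N\pmod 2$, and $\|c\|\le C^{|\lambda|+N}$.
\item[(b)] We have $\ord c\ge|\mu|-|\lambda|$. In type $A$ with $k\ge3$, also $\ord c\ge(\mu_2-\mu_k)-(\lambda_1-\lambda_k)$.
\item[(c)] If $\lambda=0$ and $n\le-2$, then $\ord c\ge\max(2,|\mu|+1)$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose a vector $z'$ with entries $\pm1$ such that $(1,z')$ is dominant and $\mu(z')=|\mu|$. Part (a) follows from \eqref{eq:basis} and the relation $(n,\mu)\le\lambda$, which we evaluate at $\e_1$ and at $(1,z')$.

The bound of Lemma~\ref{lem:deg} holds equally for $EF_\lambda$. By \eqref{eq:basis} it passes to $c$ whenever $z$ is dominant for $\Gamma'$. The choices $z=(0,z'/2)$ and $z=(\e_2-\e_k)/2$ give (b). For $\lambda=0$, the choice $z=-\e_1/2$ gives $\ord c\ge-n\ge|\mu|$. To prove (c) we determine when $\ord c=-n$.

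For shallow $z$, give $v^ae^\nu$ the degree $a-2\nu(z)$. All terms of $F_0$ have degree $\ge0$. Let $L_z$ be the part of degree $0$, multiplied by $\prod(1-v^2e^{-2\alpha})$ over the $\alpha>0$ with $\alpha(z)=-1/2$. For dominant $z$, Lemma~\ref{lem:F}(b) gives $L_z=1$. If $\alpha_i(z)=-1/2$, then $e^{\alpha_i}$ has degree $1$, and \eqref{eq:inv} gives
\[
L_z=(1+ve^{-\alpha_i})\,\sigma_i\bigl(L_{\sigma_iz}^+\bigr).
\]
In type $A$ we start from $-\e_k/2$ and get $L_{-\e_j/2}=1+ve^{-\alpha_j}$ for $j<k$. In type $D$ we start from $\e_1/2$ and get in turn
\begin{align*}
L_{\e_j/2}&=1+ve^{-\alpha_{j-1}}&&(2\le j\le k),\\
L_{-\e_{k-1}/2}&=(1+ve^{-\alpha_k})(1+ve^{-\alpha_{k-1}}),\\
L_{-\e_j/2}&=(1+ve^{-\alpha_j})(1+v^2e^{-2\e_j})&&(j\le k-2).
\end{align*}
In each case $L_{-\e_1/2}$, which is the part of $EF_0$ of degree $0$, contains only weights $(n,\mu)$ with $|\mu|\le1$. By \eqref{eq:basis}, $|\mu|\ge2$ therefore forces $\ord c>-n$.
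\end{proof}

\section{Definition of the multiple Dirichlet series}\label{sec:def}

If $\Gamma$ is bipartite, divide its vertices into sources and sinks so that each edge is an arrow $i\to j$ from a source to a sink. If $\Gamma$ is an odd cycle, orient it so that every vertex except $0$ is a source or a sink.

The odd cycle needs a correcting sign. For $\beta=\sum\beta_i\alpha_i$, let $N_1$ be the number of edges at both ends of which $\beta_i$ is odd. Let $N_2$ be the number of these that point against a fixed cyclic order. Put $g(\beta)=\lfloor N_1/2\rfloor+N_2$, and put $g=0$ for bipartite $\Gamma$. In all cases
\begin{equation}\label{eq:gauge}
g(\beta+\alpha_i)-g(\beta)\equiv\sum_{j:\,i\to j}\beta_j\pmod2\qquad\text{if $(\beta,\alpha_i)$ is even.}
\end{equation}
Indeed, on the cycle both sides vanish if the two neighbours of $i$ have even coefficients. If they have odd coefficients, both sides are congruent to one plus the number of reversed edges at $i$.

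We identify a tuple $\mathbf I=(I_i)$ of ideals with the family $\beta=(\beta_P)$ in $Q^+$ given by $I_i=\prod P^{\beta_{P,i}}$. For a tuple $\Psi=(\psi_i)$ of characters of $R$, put $\Psi(\beta)=\prod\psi_i(I_i)$. For a family $\lambda$ of weights, put $\sg_\lambda(\beta)=\prod_{P\ne P'}\prs{P}{P'}^{a(P,P')}$, where
\[
a(P,P')=\sum_{i\to j}\beta_{P,i}\beta_{P',j}+\sum_{i\text{ source}}\beta_{P,i}(\lambda_{P'},\alpha_i)+\sum_{j\text{ sink}}(\lambda_P,\alpha_j)\beta_{P',j}.
\]

\begin{defin}
Let $\lambda$ be a family of dominant weights, with $\lambda=0$ if $\Gamma$ is affine. For $z\in\operatorname{Hom}(X,\C)$ put
\[
Z(z;\lambda,\Psi)=\sum_\beta\Psi(\beta)\sg_\lambda(\beta)\prod_P[P,P]^{g(\beta_P)}F_{\lambda_P}[\lambda_P-\beta_P]\,q^{(\lambda_P-\beta_P)(z)},
\]
with $v=q^{-1/2}$ in the factor at $P$. Write $u_i=\alpha_i(z)$ and $s_i=u_i+1/2$. For $\lambda=0$ we denote the series by $Z_S(\s,\Psi)$.
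\end{defin}

Thus $Z_S(\s,\Psi)=\sum\Psi(\mathbf I)H(\mathbf I)\prod|I_i|^{-s_i}$, with twisted multiplicative coefficients $H$. For finite $\Gamma$ it is the series of \cite{CG}. For affine $\Gamma$ its local factor is the same average over $W$, as in \cite{BD,LZ}, up to normalization. By Lemma~\ref{lem:F}(a), all these series converge absolutely when the $\re u_i$ exceed a constant. When $\Gamma$ is a product of classical diagrams we write $\|\lambda\|=\prod_Pq^{|\lambda_P|}$.

Let $J$ be a subdiagram of finite type consisting of sources and sinks. By \eqref{eq:gauge}, the local factors are still invariant for $J$ after the signs $[P,P]^{g}$ are inserted.

\begin{lemma}\label{lem:exp}
Suppose that the local factor at each $P$ is expanded as $\sum c_P(\xi,\mu)\,m_\xi F^J_\mu$, where $\xi$ is even for $J$ and $m_\xi$ is its orbit sum for $J$. Then, in the region of absolute convergence,
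\[
Z(z;\lambda,\Psi)=\sum_{\xi,\mu}\Psi(\gamma)\sg_\lambda(\gamma)\Bigl(\prod_Pc_P(\xi_P,\mu_P)\,m_{\xi_P}\Bigr)Z^J(z;\mu,\Psi),
\]
where $\gamma=\lambda-\xi-\mu$, and $e^\nu=q^{\nu(z)}$ at $P$.
\end{lemma}

\begin{proof}
If $\beta$ is supported on $J$, expanding $a(P,P')$ gives $\sg_\lambda(\gamma+\beta)=\sg_\lambda(\gamma)\sg^J_{\lambda-\gamma}(\beta)$. The last factor equals $\sg^J_\mu(\beta)$, because $\xi$ is even. The weights of $m_\xi$ are congruent modulo $2Q$, so they all receive the same sign.
\end{proof}

\section{Functional equations}\label{sec:fe}

From now on $\Gamma$ is affine or a product of classical diagrams. Say that $Z$ is \emph{tame} on an open set $\cU$ of real parts if the following holds for all $\lambda$ and $\Psi$. The series continues meromorphically to the tube over $\cU$. Over each compact subset, its product with finitely many distinct factors $\alpha(z)-1/2$, for real roots $\alpha$, is holomorphic and $O(\|\lambda\|^C(1+|z|)^C)$, uniformly in $\lambda$. For a large constant $c_0$, put
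\[
\cC=\{u_j>c_0\text{ for all }j\},\qquad
\cC_i=\{u_j>c_0\text{ and }(\sigma_i\alpha_j)(z)>c_0\text{ for all }j\ne i\}.
\]

\begin{prp}\label{prp:fe}
The series $Z$ is tame on $\cC_i$, with no pole there except $u_i=1/2$, and
\begin{equation}\label{eq:fe}
Z(z;\lambda,\Psi)=\sum_{\Psi'}\gamma_i(u_i;\Psi,\Psi')\,Z(\sigma_iz;\lambda,\Psi').
\end{equation}
The $\gamma_i$ are linear combinations of the factors in \eqref{eq:LFE}. They depend on $\lambda$ only through the class of $\prod P^{(\lambda_P,\alpha_i)}$ in $R$.
\end{prp}

\begin{proof}
Fix $I_j$ for $j\ne i$. Put $\nu_P=\lambda_P-\sum_{j\ne i}\beta_{P,j}\alpha_j$, $d_P=(\nu_P,\alpha_i)\ge0$, and $M=\prod P^{d_P}$. Use reciprocity to move the primes of $I_i$ to the bottom of each symbol. Up to a fixed sign and the factor $\prod q^{\nu_P(z)}$, the sum over $I_i$ becomes
\[
\Sigma(u_i)=\prod_PT_P(\epsilon_Pq^{-u_i}),\qquad T_P(y)=\sum_{l\ge0}F_{\lambda_P}[\nu_P-l\alpha_i]\,y^l,\qquad\epsilon_P=\pm1.
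\]
For even $d_P$ we have $\epsilon_P=\psi\chi_M(P)$, where $\psi$ is a character of $R$ determined by $\psi_i$ and the classes of $M$ and the $I_j$. Here \eqref{eq:gauge} cancels the powers of $[P,P]$ that come from the omitted pairs $P=P'$.

Put $D_P=(1-vy)T_P$ for even $d_P$, and $D_P=T_P$ for odd $d_P$. By \eqref{eq:inv}, $D_P$ is a polynomial with $D_P(y)=y^{2\lfloor d_P/2\rfloor}D_P(1/y)$, and almost all $D_P$ equal $1$. Hence
\[
\Sigma(u_i)=L^S(\tfrac12+u_i,\psi\chi_M)\prod_PD_P(\epsilon_Pq^{-u_i})=\gamma(u_i)|M|^{-u_i}\Sigma(-u_i).
\]
For a suitable constant $c$ we have $\Sigma(u_i)\ll\prod_{j\ne i}|I_j|^c$ when $\re u_i\ge c$. The Phragm\'en--Lindel\"of principle then gives, in any vertical strip,
\[
(u_i-\tfrac12)\Sigma(u_i)\ll(1+|u_i|)^C\,|M|^{c+\max(0,-\re u_i)}\prod_{j\ne i}|I_j|^c .
\]
So the sum over the $I_j$ converges over $\cC_i$ if $c_0>2c+1$. Finally, $\nu_P(\sigma_iz)=\nu_P(z)-d_Pu_i$. Detecting the classes of the $I_j$ by characters gives \eqref{eq:fe}.
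\end{proof}

We use Bochner's theorem \cite[Theorem 2.5.10]{Ho}: a holomorphic function on a connected tube extends to its convex hull. The extension takes no new values, so it obeys the same uniform bound. After division by a polynomial, this applies also to polynomial bounds over a bounded base. Tameness thus passes from a connected open set to its convex hull.

\begin{prp}\label{prp:hull}
Let $\cU$ be an open convex subset of the dominant chamber that contains $\cC$. If $Z$ is tame on $\cU$, then it is tame on the convex hull of $W\cU$ and satisfies \eqref{eq:fe} there. Only positive roots give poles.
\end{prp}

\begin{proof}
Choose a spanning tree of the Cayley graph of $W$ whose paths from $1$ are reduced words. Iterating \eqref{eq:fe} along these paths defines $Z$ over each $w\cU$, and over $w\cC_i$ for each edge from $w$ to a longer element $w\sigma_i$. The factors $\gamma_j$ are evaluated only at points of negative real part, where they are holomorphic. By Proposition~\ref{prp:fe} the definitions agree on overlaps. For each finite subtree we get a connected set on which $Z$ is tame, and we apply Bochner's theorem. The resulting convex sets all contain $\cC$, so the extensions are compatible.

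By Proposition~\ref{prp:fe} there is no pole along $-\alpha_i(z)=1/2$. Equation \eqref{eq:fe} and induction on the height give the same for every negative real root.
\end{proof}

For finite $\Gamma$, take $\cU=\cC$ and put $\cP(z)=\prod_{\alpha}(\alpha(z)-1/2)$, over all roots. Then $\cP Z$ is entire, and for bounded $\re z$,
\begin{equation}\label{eq:poly}
\cP(z)Z(z;\lambda,\Psi)\ll\|\lambda\|^C(1+|z|)^C.
\end{equation}

\section{Mean squares of twisted series}\label{sec:ms}

Let $\Gamma$ be a product of classical diagrams. Let $\Lambda$ be a set of dominant weights containing $0$, and let $\omega:\Lambda\to\R_{\ge0}$ vanish at $0$. We call $\omega$ \emph{admissible} if for every $\eps>0$,
\begin{equation}\label{eq:adm}
\sum_{\lambda_P\in\Lambda}\frac{|Z(z;\lambda,\Psi)|^2}{\|\lambda\|^{\eps}\prod_Pq^{\omega(\lambda_P)}}\ll(1+|z|)^C\qquad(\re z=0).
\end{equation}
This is required for all $\Psi$ and all choices of sources and sinks, whenever $S$ contains the primes of norm below a bound depending on $\eps$ and $\Gamma$. Such an $S$ lets us absorb factors $C^j$ into $q^{\eps j}$, which we do freely.

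If $\omega$ is admissible, then \eqref{eq:adm} also holds for $|\re z|$ small in terms of $\eps$. To see this, apply the three lines theorem to the vector of terms with $T\le\|\lambda\|<2T$, using \eqref{eq:poly} on $|\re z|=1$. The loss is $T^{O(|\re z|)}$.

\begin{theorem}\label{thm:ms}
For a classical diagram, $\omega(\lambda)=|\lambda|$ is admissible on the set of all dominant weights. That is,
\[
\sum_\lambda|Z(z;\lambda,\Psi)|^2\,\|\lambda\|^{-1-\eps}\ll(1+|z|)^C\qquad(\re z=0).
\]
\end{theorem}

We need two lemmas. The first serves as an approximate functional equation. For real $x$, consider
\[
Y_x(\lambda)=\int_{\re z=0}\phi(z)\cP(z)Z(z;\lambda,\Psi)e^{-x\cdot z}\,dz .
\]
Here $\phi$ is any function holomorphic over the closed dominant chamber such that, for some imaginary $z_0$, we have $\phi(z)\ll(1+|z_0|)^Ce^{-|z-z_0|}$ when $\re z$ is bounded. Say that $x$ is \emph{good} if \eqref{eq:adm} holds with $Y_x(\lambda)$ in place of $Z$, and with $z_0$ in place of $z$ on the right. The constants must not depend on $x$.

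\begin{lemma}\label{lem:afe}
If every dominant $x$ is good, then $\omega$ is admissible.
\end{lemma}

\begin{proof}
Take $\phi(z)=e^{(z-z_0)\cdot(z-z_0)}$. Since $|\cP(z_0)|\gg1$, Fourier inversion gives $Z(z_0;\lambda,\Psi)\ll\int|Y_x(\lambda)|\,dx$. Let $T\le\|\lambda\|<2T$. Moving the contour to $\re z=x/|x|$ and using \eqref{eq:poly}, we see that the range $|x|>C'\log2T$ is negligible for large $C'$.

For any other $x$, choose $w$ with $wx$ dominant and apply \eqref{eq:fe} along a reduced word for $w$. After the change of variable $z\mapsto w^{-1}z$, the factors $\gamma_i$ are evaluated at points $-\alpha(z)$ with $\alpha>0$. They are therefore holomorphic over the closed dominant chamber. They depend on $\lambda$ only through finitely many classes. On each class, $Y_x$ is thus a finite sum of integrals of the form $Y_{wx}$. Now apply Minkowski's inequality in $x$ and sum over dyadic $T$.
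\end{proof}

Let $\Gamma$ have one or two classical factors, of sizes $k_i\ge2$, and let $\Gamma'$ be the product of the corresponding smaller diagrams. A \emph{transition} is a triple $\tau=(\lambda,n,\mu)$, with $\lambda\in\Lambda$, such that
\[
c(\tau)=\prod_ic(\lambda^i;n_i,\mu^i)\ne0 .
\]
Fix a real vector $d$ on which the roots of $\Gamma'$ vanish and the other positive roots take the value $1$. Put $n^*=(n,\mu)\cdot d$ and $N=|\lambda|-\sum n_i$.

We shall divide the nonzero transitions into three kinds.
\begin{enumerate}
\item[(I)] Certain transitions with $\lambda\ne0$, $\mu=0$ and every $n_i$ odd.
\item[(II)] Those with $\lambda=0$ and $\sum n_i=-1$. Here $|\mu|=1$.
\item[(III)] All the others.
\end{enumerate}
In kind (III) and type $A$, once $n^*$ is defined, we may translate $\mu^i$ by a multiple of $(1,\dots,1)$, provided $|\mu^i|$ does not increase. On $\re z=0$ this changes the series of $\Gamma'$ only by a local factor of modulus $1$.

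\begin{lemma}\label{lem:step}
Let $\omega'$ be admissible for $\Gamma'$ on a set containing all the resulting $\mu$. Suppose that $n^*\le\sum n_i$ for all transitions. For $\theta\in\{0,1\}$ put
\[
e_\theta(\tau)=\omega(\lambda)-\omega'(\mu)+\ord c(\tau)-\theta n^*.
\]
Suppose that $e_\theta\ge1-\theta$ in kind \textup{(I)} and $e_\theta\ge\theta$ in kind \textup{(II)}. Suppose that in kind \textup{(III)}, $e_\theta$ is at least the number of zeros in the pair $\lambda,\mu$. Then every $x$ with $x\cdot d\ge0$ is good for $\omega$.
\end{lemma}

\begin{proof}
Move the contour to $\re z=td$ with $t$ large. For imaginary $z$, equation \eqref{eq:branch} and Lemma~\ref{lem:exp} give
\[
Z(z+td;\lambda,\Psi)=\prod_\alpha\zeta_K^S(1+2\alpha(z)+2t)\sum_{(\tau_P)}\vartheta\,\Bigl(\prod_Pc(\tau_P)q^{tn_P^*}\Bigr)Z'(z';\mu,\Psi).
\]
Here $\alpha$ runs over the positive roots outside $\Gamma'$, the series $Z'$ is that of $\Gamma'$, and $z'$ omits the first coordinate in each factor. The number $\vartheta$ is $\sg_\lambda(\gamma)$, with $\gamma=\lambda-(n,\mu)$, times a product of local factors of modulus $1$. The identity extends to imaginary $z'$ from the region of absolute convergence, because the sum converges for large $t$ by \eqref{eq:poly} and Proposition~\ref{prp:branch}(a). After inserting it in $Y_x$, we may move $t$ to any positive value in each term. The zeta factors stay bounded, and $e^{-tx\cdot d}\le1$.

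Fix $\eta>0$. We pair $Y_x(\lambda)\|\lambda\|^{-4\eta}\prod q^{-\omega(\lambda_P)/2}$ with a finitely supported unit vector $(a_\lambda)$. Put
\[
b_\mu=Z'(z';\mu,\Psi)\,\|\mu\|^{-\eta}\prod_Pq^{-\omega'(\mu_P)/2},
\]
so that $\|b\|_2\ll(1+|z|)^C$. Let $\fa$ and $\fb$ be the products of the primes whose transitions are of kinds (I) and (II). Group the terms by the dyadic sizes $A$ and $B$ of their norms. Take $\theta=0$ if $B\le A$ and $\theta=1$ otherwise, and put $t=2\eta+\theta/2$.

Since $|\mu|\le N$ and $n^*\le|\lambda|-N$, a transition contributes to the coefficient of $a_\lambda b_\mu$ a factor of size at most
\begin{equation}\label{eq:weight}
q^{-e_\theta(\tau)/2}\,(Cq^{-\eta})^{j},\qquad j=|\lambda|+N.
\end{equation}
A nonzero transition has $j\ge1$, and at most $C^j$ transitions have a given $j$. For large $S$, the second factor in \eqref{eq:weight} therefore absorbs this count, a factor $2$ at each prime, and a small power of $|\fa\fb|$.

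Fix the transitions of kind (III) and their primes. Let $P\mid\fa$ and $P'\mid\fb$. The exponents of $\prs{P}{P'}$ and $\prs{P'}{P}$ in $\sg_\lambda(\gamma)$ have sum congruent to $(\lambda_P-\gamma_P,\gamma_{P'})$ modulo $2$. This is one of the $n_i$ at $P$, so it is odd. By reciprocity, after fixing finitely many classes in $R$, we can write $\vartheta$ as $\prs{\fa}{\fb}$ times a function of the data on $\fa$ and a function of the data on $\fb$. The symbol also enforces that $\fa$ and $\fb$ are coprime.

Now apply Theorem~\ref{thm:ls}, and use Cauchy's inequality on the data lying over a given $\fa$ or $\fb$. The hypotheses on kinds (I) and (II) supply the factor $A^{-(1-\theta)/2}B^{-\theta/2}$, which cancels $(A+B)^{1/2}$. For some $\eta'>0$, the whole dyadic group is thus
\begin{equation}\label{eq:third}
\ll(AB)^{-\eta'}\sum\ \tilde a_{\lambda}\,\tilde b_{\mu}\prod_Pq^{-e_\theta(\tau_P)/2-\eta j_P/2}.
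\end{equation}
This sum is over families whose nonzero transitions are all of kind (III). The number $\tilde a_\lambda^2$ is the sum of $2^{-\#\operatorname{supp}\lambda'}|a_{\lambda'}|^2$ over the families $\lambda'$ that agree with $\lambda$ on its support, and $\tilde b$ is defined in the same way. Hence $\|\tilde a\|_2=1$ and $\|\tilde b\|_2=\|b\|_2$.

By the hypothesis on kind (III), Lemma~\ref{lem:tensor} bounds \eqref{eq:third} by $O((AB)^{-\eta'}\|b\|_2)$. Summing over $A$ and $B$ and integrating over $z$ proves the lemma, with $\eps=8\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ms}]
We induct on $k$. For $k=1$ we have $|Z|=1$, and the sum converges. Let $k\ge2$.

First let $\Lambda$ consist of $0$ and the dominant weights outside $2\Z^k$. Take $d=\e_1$ and $\omega'(\mu)=|\mu|$. Let kind (I) contain all transitions with $\lambda\ne0$, $\mu=0$ and $n$ odd. By Proposition~\ref{prp:branch}(a) and (b),
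\[
e_0=|\lambda|-|\mu|+\ord c\ge0,\qquad e_1=N-|\mu|+\ord c\ge0.
\]
If $\lambda\ne0$ and $\mu=0$, then $e_0\ge1$. If in addition $n$ is even, then $e_1\ge N\ge1$, since $N=0$ would force $\lambda=n\e_1\in2\Z^k$. In kind (II) we have $\ord c\ge1$, so $e_\theta\ge\theta$. The transitions with $\lambda=0$ and $n\le-2$ are covered by Proposition~\ref{prp:branch}(c).

Lemma~\ref{lem:step} shows that every $x$ with $x_1\ge0$ is good. In type $D$ this includes all dominant $x$. In type $A$, the diagram symmetry $\nu\mapsto(-\nu_k,\dots,-\nu_1)$ shows that every $x$ with $x_k\le0$ is good too, and a dominant $x$ satisfies one of the two conditions. By Lemma~\ref{lem:afe}, $|\lambda|$ is admissible on $\Lambda$.

For a general weight $\lambda$, expand $F_\lambda$ by \eqref{eq:basis}, with $B_\mu=m_\mu F_0$ for $\mu\in2\Z^k$ and $B_\mu=F_\mu$ otherwise. Lemma~\ref{lem:exp} expresses each twisted series through those with weights $\mu\in\Lambda$. The local coefficients are at most $C^{|\lambda|}$, and they vanish unless $|\mu|\le|\lambda|$. It remains to apply Lemma~\ref{lem:tensor} to
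\[
C_P(\lambda,\mu)=C^{|\lambda|}q^{(1+\eps/2)|\mu|/2-(1+\eps)|\lambda|/2}\qquad(|\mu|\le|\lambda|).\qedhere
\]
\end{proof}

For the exceptional diagrams we need a product of two series. Call a weight $\lambda\in\Z^k$ of type $A$ \emph{restricted} if $\lambda_k=0$ and every $\lambda_j-\lambda_{j+1}$ is $0$ or $1$.

\begin{prp}\label{prp:two}
Let $\Gamma=A_{k_1-1}\times A_{k_2-1}$, where $(k_1,k_2)$ is $(3,3)$, $(2,4)$ or $(2,3)$. Put $\ell_i=1-1/k_i$. On pairs of restricted weights define
\[
\omega(\lambda)=\ell_1|\lambda^1|+\ell_2|\lambda^2|,
\]
adding $1$ for the two \emph{special} pairs $(\e_1,0)$ and $(0,\e_1)$. Then $\omega$ is admissible.
\end{prp}

\begin{proof}
Take $d=\e_1-\frac1{k_i}(1,\dots,1)$ in each factor. Then $x\cdot d\ge0$ for all dominant $x$, and $n^*=\sum(n_i-|\lambda^i|/k_i)$. So it suffices to verify the hypotheses of Lemma~\ref{lem:step}. In kind (III), translate $\mu^i$ to $0$ if $k_i=2$. Otherwise translate it so that $\mu^i_3=0$, which makes $|\mu^i|=\mu^i_2-\mu^i_{k_i}$.

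Put $\omega'(\mu)=|\mu|$, with one exception: in the case $(3,3)$, put $\omega'=1$ on the pair $((1,0),(1,0))$. Without the exception, $\omega'$ is admissible by Theorem~\ref{thm:ms}. In the case $(3,3)$ we have $Z'=Z_1Z_2$ with factors of type $A_1$, and we use $|Z_1Z_2|^2\le|Z_1|^4+|Z_2|^4$. For fixed $\mu^1$, the weights in \eqref{eq:adm} have sum $O(\|\mu^1\|^{-1-\eps/2})$ over $\mu^2$. The sum $\sum|Z_1|^4\|\mu^1\|^{-1-\eps/2}$ is bounded by Theorem~\ref{thm:ms} for $D_2$, applied to the weights $(j,0)$ with $z_2=0$. The same holds for $Z_2$. So $\omega'$ is admissible in this case too.

Kind (I) consists of the single transition $\lambda=(\e_1,\e_1)$, $n=(1,1)$. For it $e_0=\ell_1+\ell_2\ge1$ and $e_1=0$. Kind (II) is checked as before. Among the transitions of kind (III) with $\lambda=0$, those with some $n_i\le-2$ are covered by Proposition~\ref{prp:branch}(b) and (c). The remaining one has $n=(-1,-1)$, $\ord c\ge2$ and $\omega'(\mu)=1$.

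Now let $\lambda\ne0$, so that $\omega(\lambda)\ge1$. We have $e_1\ge N-|\mu|\ge0$, with an extra $1$ if $\lambda$ is special. If $N=0$, then each $\lambda^i$ is $0$ or $\e_1$, so either $\lambda$ is special or the transition is of kind (I). This proves what is needed for $e_1$. It is also clear that $e_0\ge1$ if $\mu=0$.

It remains to show that $e_0\ge0$. Put $a_i=|\mu^i|-\ord c_i$, where $c_i$ is the factor of $c(\tau)$ belonging to the $i$th diagram. We need $a_1+a_2\le\omega(\lambda)$.
\begin{itemize}
\item If $k_i=2$, then $a_i\le0$.
\item If $k_i\ge3$, Proposition~\ref{prp:branch}(b) gives $a_i\le\lambda^i_1$. This is at most $\ell_i|\lambda^i|$ unless $\lambda^i=\e_1$.
\item If $k_i=4$ and $\lambda^i=\e_1$, the other factor has size $2$, so $a_1+a_2\le1\le\omega(\lambda)$.
\item If $k_i=3$ and $\lambda^i=\e_1$, then $a_i\le0$. Indeed, by \eqref{eq:inv} the terms of $EF_{\e_1}$ with last coordinate $0$ are $e^{\e_1}(1-v^2e^{-2\alpha_1})$, and these have $a_i=0$. For the other terms the translation lowers $|\mu^i|$ by at least $2$, and Proposition~\ref{prp:branch}(b) applies.\qedhere
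\end{itemize}
\end{proof}

\section{Analytic continuation of the affine series}

\begin{theorem}\label{thm:main}
Let $K$ be a number field, let $S$ be as in Section~\ref{sec:pre}, and let $\Psi$ be any tuple of characters of $R$. Put $\kappa=1$ if $\Gamma$ is $\widetilde A_n$ $(n\ge2)$ or $\widetilde D_n$ $(n\ge4)$, and $\kappa=2,\frac52,\frac72$ if $\Gamma$ is $\widetilde E_6,\widetilde E_7,\widetilde E_8$. Then $Z_S(\s,\Psi)$ continues meromorphically to
\[
\re\delta(\s)>h/2+\kappa
\]
and satisfies the functional equations \eqref{eq:fe} there. Its only singularities are at most simple poles on the hyperplanes $\alpha(\s)=(\hgt\alpha+1)/2$, for positive real roots $\alpha$. Once these poles are cleared, it has polynomial growth for $\re\s$ in any compact subset of the half-space.
\end{theorem}

\begin{proof}
We choose a vertex $o$ and a number $b$ with $n_ob=\kappa$. Let $J$ be the complement of $o$, and let $\varpi$ be a weight of $J$ with $(\varpi,\alpha_j)=-(\alpha_o,\alpha_j)$ for $j\in J$.

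For $\widetilde A_n$ and $\widetilde D_n$, take $o=0$ and $b=1$. Then $J$ is classical, and $\varpi$ is $\e_1-\e_{n+1}$ or $\e_1+\e_2$ respectively.

For $\widetilde E_6,\widetilde E_7,\widetilde E_8$, let $o$ be the branch vertex, so that $n_o=3,4,6$. Then $J$ has three factors of type $A$, of sizes
\[
(k_1,k_2,k_3)=(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]
Take $\varpi=(\e_1,\e_1,\e_1)$ and $b=(\ell_1+\ell_2)/2=\frac23,\frac58,\frac7{12}$.

\emph{Reductions.} The group $W$ acts on each hyperplane $\delta(z)=t>0$ with a full lattice of translations \cite[Chapter 6]{Kac}. So the convex hull of any orbit is the whole hyperplane. By Proposition~\ref{prp:hull}, it suffices to prove for each $\eta>0$ that $Z$ is tame on
\[
\cU=\{u_j>0\text{ for }j\in J,\quad u_o>b+\eta\}.
\]
For this we may replace $S$ by a larger set $S'$. Indeed, fix the classes of the $\beta_P$ modulo $2Q$ for $P\in S'\setminus S$. This writes $Z_S$ as a finite sum of series $Z_{S'}(\s,\Psi')$, multiplied by subseries of the local factors at those primes. By Lemma~\ref{lem:F}(c), these subseries are holomorphic and bounded over compact subsets of $\cU$.

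Let $f_l$ be the coefficient of $e^{-l\alpha_o}$ in the local factor. Then $e^{l\varpi}f_l$ is invariant for $J$. By \eqref{eq:basis} and Lemma~\ref{lem:F},
\[
e^{l\varpi}f_l=\sum_{\mu\le l\varpi}c(l,\mu)B_\mu,\qquad\|c(l,\mu)\|\le C^l,\qquad\ord c(l,\mu)\ge\min(l,2),
\]
and $f_0=F^J_0$. Now let $z$ denote the variable for $J$, chosen as a linear function of $(u_j)_{j\in J}$. Lemma~\ref{lem:exp} expands $Z$ in twisted series of $J$. The local coefficients are $c(l,\mu)q^{-l(u_o+\varpi(z))}$, times orbit sums.

By \eqref{eq:poly}, this expansion, multiplied by $\cP(z)$, converges with a polynomial bound when $\re z$ lies in any given ball and $\re u_o$ is large enough. We claim that it also does so when $|\re z|$ is small and $\re u_o>b+\eta$. These two regions and $\cC$ form a connected set whose convex hull contains $\cU$. The theorem therefore follows from the claim and Bochner's theorem. Below, $\eps$ and $|\re z|$ are small in terms of $\eta$, and $S$ is large.

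\emph{Types $\widetilde A_n$ and $\widetilde D_n$.} Take $B_\mu=F_\mu$. Let $C_P(\mu)$ be the sum over $l$ of the absolute values of the local coefficients. Since $|\mu|\le2l$,
\[
C_P(0)=1+O(q^{-3/2}),\qquad\sum_{\mu\ne0}C_P(\mu)\,q^{(1+\eps)|\mu|/2}\ll q^{-1/2-\eta/2}.
\]
Hence $\sum_\mu\|\mu\|^{1+\eps}\prod_PC_P(\mu_P)^2$ is bounded. The claim follows from Cauchy's inequality and Theorem~\ref{thm:ms}.

\emph{Types $\widetilde E_6,\widetilde E_7,\widetilde E_8$.} Each $\mu^i$ is a partition of $l$. Write $\mu^i=\xi^i+\lambda^i$, with $\xi^i$ even and dominant and $\lambda^i$ restricted, and take $B_\mu=m_\xi F_\lambda$. Then $|\lambda^i|\le l$.

Let $\omega=\omega(\lambda^1,\lambda^2)$ be as in Proposition~\ref{prp:two}. Let $\omega_3$ be the least value of $|\lambda^3-(a,\dots,a)|$ for $a\in\Z$. Then $\omega_3\le l$, and $\omega_3$ is admissible by Theorem~\ref{thm:ms}. We view the expansion as a bilinear form in the two resulting $\ell^2$ vectors, with rows $(\lambda^1,\lambda^2)$ and columns $\lambda^3$. A term with $l\ge1$ contributes $O(q^{-e/2-\eta l/2})$ to the local matrix, where
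\[
e=\min(l,2)+l(\ell_1+\ell_2)-\omega-\omega_3 .
\]
By Lemma~\ref{lem:tensor}, it suffices to show that $e$ is at least the number of zeros in the pair $(\lambda^1,\lambda^2),\lambda^3$.

For $l=1$ we have $\lambda=(\e_1,\e_1,\e_1)$ and $e=0$. Let $l\ge2$. If $(\lambda^1,\lambda^2)=0$, then $e\ge2$. If $\lambda^3=0$, then $e\ge1$. If $(\lambda^1,\lambda^2)$ is special, then $\omega\le2$, so $e\ge0$. In all other cases we must show that
\[
\omega_3\le2+\ell_1(l-|\lambda^1|)+\ell_2(l-|\lambda^2|).
\]
For $\widetilde E_6$ this holds because $\omega_3\le2$.

For $\widetilde E_7$ we have $|\lambda^1|\le1$, so the right side is at least $(l+3)/2$. Also $\omega_3\le\min(l,3)$, unless $\lambda^3=(3,2,1,0)$. In that case $\omega_3=4$ and $l\ge6$.

For $\widetilde E_8$ the case $l=2$ is clear. If $l\ge3$, the bounds $|\lambda^1|\le1$ and $|\lambda^2|\le3$ make the right side at least $l+(l-3)/6\ge\omega_3$.

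This proves the claim, and with it the theorem.
\end{proof}

\end{document}
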